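# Which dark matter can have a long-lived co-annihilation partner?

Claude

*Autonomous unpublished manuscript*

**Abstract**

Khoze, Plascencia and Sakurai introduced simplified models in which dark matter and a nearly degenerate charged partner couple to the τ lepton. They projected that the high-luminosity LHC would cover the long-lived thermal region for couplings up to 0.7–1. We treat all eight such models with SU(2)$_L$ singlets of spin at most one, including a vector partner, and give their co-annihilation cross sections in closed form. Existing data exclude four of the eight. For mass splittings of 0.1–1.5 GeV, Dirac, complex scalar and complex vector dark matter are ruled out at every mass above 100 GeV and every perturbative coupling, even as a subdominant component. For real vector dark matter we derive a lower bound on the present annihilation rate that holds for any mass splitting. It is at least 80% of the thermal value above 1.4 TeV, the region which the earlier study left without a probe. Majorana and real scalar dark matter survive only for couplings above 0.6–1.

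## 1 Introduction

The abundance of dark matter (DM) is known to about one per cent [1], but direct detection, indirect detection and collider searches have yet to identify it. Co-annihilation [2] offers an explanation. If the DM has a charged partner of almost the same mass, the gauge interactions of the partner can fix the abundance while the DM itself interacts only weakly.

Khoze, Plascencia and Sakurai (KPS) [3] built simplified models of this kind around a vertex that joins the DM, its partner and the τ lepton. For a mass splitting below $m_\tau$ the partner crosses an LHC detector as a heavy stable charged particle. They found mass limits of 240 GeV for a scalar partner and 410 GeV for a fermion, with projections of 870 and 1350 GeV. Their study was restricted to self-conjugate DM. It set aside a vector partner for lack of a gauge-invariant vertex, and it left vector DM above 1.4 TeV unconstrained. CMS has since strengthened the collider limits [4], but these alone do not reach large couplings.

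Loop-induced scattering in lepton-portal models was computed in [5–8], and Ref. [6] pointed out its enhancement near degeneracy. The work closest to our exclusion result is that of Baker and Thamm [9]. They exclude Dirac DM with a scalar partner up to 10 TeV in the co-annihilation region, but their scan stops at a relative splitting of 1%, above almost all of the long-lived regime. Arina et al. [10] exclude quark-philic complex DM outside a compressed region. Long-lived partners of Majorana DM at very small couplings are studied in [11]. Cross sections for vector DM with a lepton partner appear in [12–14].

In this paper we go beyond these results in three ways.

1. We complete the family to eight models and give the thermal mass of each in closed form.
2. We exclude the four models with non-self-conjugate DM over the whole perturbative range, using existing data.
3. We bound the present annihilation rate of real vector DM from below, for all couplings and splittings.

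Several of the individual tree-level cross sections are known. To our knowledge the complete exclusion and the lower bound are new. All calculations are analytic and at leading order, and the experimental limits are taken from the literature.

Section 2 defines the models and Section 3 treats co-annihilation. Section 4 derives the experimental signatures, Section 5 contains the results, and Section 6 concludes. The amplitudes are computed in the appendices.

## 2 Simplified models

The DM particle $\chi$ is a gauge singlet of mass $m$. Its partner $\eta$ is a colourless SU(2)$_L$ singlet with hypercharge $Y=-1$ and mass $M=m+\Delta$. Both are odd under a stabilising symmetry. A dimension-four vertex with $\tau_R$ requires one of them to be a boson and the other a fermion. For spins at most one this gives four spin assignments, and in each the DM may or may not be its own antiparticle.

| Model | Dark matter | Partner | Vertex (times $g$, plus h.c.) |
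|---|---|---|---|
| 1a / 1c | Majorana / Dirac $\chi$ | scalar $\phi$ | $\phi^*\bar\chi P_R\tau$ |
| 2 / 2c | real / complex scalar $S$ | Dirac $\Psi$ | $S\bar\Psi P_R\tau$ |
| 3 / 3c | real / complex vector $V$ | Dirac $\Psi$ | $V_\mu\bar\Psi\gamma^\mu P_R\tau$ |
| 4 / 4c | Majorana / Dirac $\chi$ | vector $X$ | $X_\mu^\dagger\bar\chi\gamma^\mu P_R\tau$ |

*Table 1: The eight models. The label "c" denotes non-self-conjugate DM.*

Models 1a, 2 and 3 are those of KPS. Following them, we set Higgs-portal and all other additional couplings to zero. We do not treat their Model 1b, which involves an SU(2)$_L$ doublet.

The vertex of Model 4 is gauge invariant because $X$ is an SU(2)$_L$ singlet with $Y=-1$. Such a field occurs as the odd $W_R$ of dark left-right models [15], and vector partners are listed in the general classification [16]. We give $X$ the gyromagnetic ratio two of a gauge boson. In a source-free hypercharge field, with $D=\partial+ig'YB$, it then obeys

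$$(D^2+M^2)X_\nu+2ig'YB_{\nu\mu}X^\mu=0,\qquad D\cdot X=0. \tag{2.1}$$

Models 3, 3c, 4 and 4c are effective theories. The free parameters of each model are $g$, $M$ and $\Delta$. We take $g'^2=0.13$.

## 3 Co-annihilation

We assume standard freeze-out with $\chi$ and $\eta$ in chemical equilibrium. Let $G_\chi$ and $G_\eta$ count their states, including antiparticles, and let $G=G_\chi+G_\eta$. Define

$$r=M/m,\qquad x=m/T,\qquad w=r^{3/2}e^{-x(r-1)}\le1 .$$

At threshold the effective cross section [2] is

$$\sigma_{\rm eff}v=\frac{1}{32\pi\,(G_\chi+wG_\eta)^2}\sum_{i,j}\frac{w_iw_j\,T_{ij}}{m_im_j}. \tag{3.1}$$

The sum runs over ordered pairs of particles and antiparticles, with $w_i=1$ for the DM and $w_i=w$ for the partner. Here $T_{ij}$ is the squared amplitude summed over all spins, with a factor 1/2 for identical final particles. Appendix A gives the values in Table 2.

| Process | Dark boson is a scalar | Dark boson is a vector |
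|---|---|---|
| Dirac $\chi\bar\chi\to\tau^+\tau^-$ | $g^4$ | $9g^4$ |
| $\Psi\bar\Psi\to\tau_R\bar\tau_R$ | $(2g'^2-g^2)^2$ | $(2g'^2-3g^2)^2$ |
| $\Psi\bar\Psi\to$ all other final states | $45g'^4$ | $45g'^4$ |
| Complex boson and antiboson $\to\tau^+\tau^-$ | $0$ | $4g^4$ |
| Two real bosons $\to\tau^+\tau^-$ | $0$ | $16g^4$ |
| $\Psi\Psi\to\tau\tau$ (real DM only) | $g^4$ | $25g^4$ |
| $\phi\phi,\ XX\to\tau\tau$ (Majorana DM only) | $2g^4$ | $6g^4$ |
| DM and partner $\to\tau B$ | $g^2g'^2$ | $11g^2g'^2$ |
| $\phi\phi^*,\ XX^\dagger\to BB$ | $4g'^4$ | $76g'^4$ |

*Table 2: The threshold sums $T_{ij}$ at $r=1$. Majorana pair annihilation vanishes at threshold.*

When $\Delta$ is small compared with the freeze-out temperature, $w\simeq1$ and

$$\sum_{i,j}T_{ij}=k_1g^4+k_2g^2g'^2+k_3g'^4 .$$

The observed abundance corresponds to $\sigma_{\rm eff}v=\sigma_{\rm th}\simeq2.1\times10^{-26}\,{\rm cm^3/s}=1.8\times10^{-9}\,{\rm GeV^{-2}}$ [1,17]. The thermal mass is therefore

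$$M_{\rm th}=\frac{2.35\ {\rm TeV}}{G}\sqrt{k_1g^4+k_2g^2g'^2+k_3g'^4}\,. \tag{3.2}$$

| | 1a | 2 | 3 | 4 | 1c | 2c | 3c | 4c |
|---|---|---|---|---|---|---|---|---|
| $G_\chi,G_\eta$ | 2, 2 | 1, 4 | 3, 4 | 2, 6 | 4, 2 | 2, 4 | 6, 4 | 4, 6 |
| $k_1$ | 4 | 4 | 84 | 20 | 2 | 2 | 26 | 26 |
| $k_2$ | 4 | −4 | 20 | 44 | 4 | −4 | 20 | 44 |
| $k_3$ | 8 | 98 | 98 | 152 | 8 | 98 | 98 | 152 |

*Table 3: Coefficients in Eq. (3.2).*

Equation (3.2) can be compared with the numerical results of KPS. For Model 1a at $g=0.9$ it gives 1.05 TeV, against about 1 TeV. For Model 2 at $g=0.1$ and $g=1$ it gives 0.60 and 1.07 TeV, against 0.5–0.6 and 0.95–1.05 TeV.

For the c-models we need a bound that holds at all temperatures. The DM–DM, DM–partner and partner–partner terms of Eq. (3.1) carry the weights

$$\frac{1}{(G_\chi+wG_\eta)^2}\le\frac1{G_\chi^2},\qquad \frac{w}{(G_\chi+wG_\eta)^2}\le\frac1{4G_\chi G_\eta},\qquad \frac{w^2}{(G_\chi+wG_\eta)^2}\le\frac1{G^2}.$$

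We insert these bounds, set $r=1$ in the amplitudes, and drop the negative interference in $\Psi\bar\Psi\to\tau_R\bar\tau_R$. This gives

$$32\pi M^2\sigma_{\rm eff}v\le ag^4+bg^2g'^2+cg'^4\le\big(\sqrt a\,g^2+\sqrt c\,g'^2\big)^2 . \tag{3.3}$$

The coefficients are listed in Table 4 below. The second step holds because $b\le2\sqrt{ac}$ in every case.

We allow the neglected corrections to raise the cross section by a factor of up to $K=2$. This allowance is an assumption, supported by the following estimates.

- The Sommerfeld factor is at most $1+2\pi\alpha_Y/v$. In the freeze-out integral this becomes $1+4\alpha_Y\sqrt{\pi x_f}\simeq1.4$ for $x_f=25$.
- Velocity corrections are of order $3/x_f\simeq0.12$.
- Bound states of the partners have binding energies of order 10 MeV at a TeV. They are unimportant for the splittings $\Delta\ge0.1$ GeV that we consider.

The abundance is inversely proportional to the cross section. The fraction $\xi$ of the DM made of $\chi$ thus satisfies

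$$\xi\ge\frac{M^2}{M_{\max}^2},\qquad M_{\max}(g)=3.32\ {\rm TeV}\,\big(\sqrt a\,g^2+\sqrt c\,g'^2\big). \tag{3.4}$$

In particular, $\xi\le1$ requires $M\le M_{\max}$.

## 4 Experimental signatures

### 4.1 Direct detection

A non-self-conjugate DM particle fluctuates into $\eta^-\tau^+$, and its antiparticle into the conjugate pair. For $\Delta\lesssim m_\tau\ll M$ the partner stays at the origin, while the τ spreads over a distance $1/m_\tau$. Appendix B shows that the resulting charge radius is

$$\langle r^2\rangle=\frac{Ng^2}{64\pi Mm_\tau}\,f\!\left(\frac{\Delta}{m_\tau}\right),\qquad f(\delta)=\int_{-\infty}^{\infty}\frac{du}{\pi}\,\frac{\delta}{u^2+\delta^2}\,\frac{2u^2+3}{(u^2+1)^{3/2}} . \tag{4.1}$$

The spin enters only through $N=1,2,2,3$ for Models 1c, 2c, 3c, 4c. The relative corrections are of order $(m_\tau/M)\ln(M/m_\tau)$.

The last factor in the integrand decreases with $|u|$. Substituting $u\to\delta u$ shows that $f$ decreases with $\delta$. It runs from $f(0)=3$ to $f(1)=16/(3\pi)$, so there is no blind spot below the τ threshold.

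The charge radius gives a contact interaction with each proton, of strength $e^2\langle r^2\rangle/6$. The equivalent cross section per nucleon in xenon is

$$\sigma_n=\frac{\mu_n^2}{\pi}\left(\frac ZA\,\frac{\alpha Nfg^2}{96\,Mm_\tau}\right)^2\ge9.5\times10^{-44}\,{\rm cm^2}\;N^2g^4\left(\frac{\rm TeV}{M}\right)^2, \tag{4.2}$$

where $\mu_n$ is the DM–nucleon reduced mass. Dipole, anapole and quadrupole amplitudes are traceless in the DM spin. They add to the unpolarised rate without interfering with this term, so omitting them is conservative.

LZ [18] limits $\xi\sigma_n$ at 90% CL to about $3\times10^{-47}\,{\rm cm^2}$ at 1 TeV, and the limit scales linearly with mass for heavy DM. For $M\ge100$ GeV we use the weaker condition

$$\xi\sigma_n<5\times10^{-47}\,{\rm cm^2}\;(M/{\rm TeV}). \tag{4.3}$$

For self-conjugate DM the two charge assignments cancel and Eq. (4.1) is absent.

### 4.2 Indirect detection

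Among the self-conjugate models, only Model 3 annihilates to $\tau^+\tau^-$ at rest without suppression. Its rate is

$$(\sigma v)_0=\frac{\hat g^4}{18\pi m^2},\qquad \hat g^2=\frac{2g^2}{1+r^2}, \tag{4.4}$$

in agreement with [12,14].

KPS compared this rate with limits from dwarf galaxies, which are weak at a TeV. Observations of the Galactic Centre are much more sensitive. For an Einasto profile, the H.E.S.S. limit on $\tau^+\tau^-$ falls below the thermal value and reaches $1.2\times10^{-26}\,{\rm cm^3/s}$ at 0.7 TeV [19]. CTAO is projected to reach below the thermal value at masses of several TeV [20]. Whether these searches test Model 3 depends on how far co-annihilation can lower $(\sigma v)_0$. We bound this in Section 5.3.

### 4.3 Collider searches

With 101 fb$^{-1}$, CMS excludes at 95% CL stable right-handed staus up to 0.52 TeV and stable SU(2)$_L$-singlet fermions of unit charge up to 1.14 TeV [4]. These particles have the quantum numbers of $\phi$ and $\Psi$. Masses between 100 and 200 GeV are covered by the 8 TeV limits of KPS.

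The limit for $X$ follows by comparison with $\phi$. Both are produced through the hypercharge current of the quarks. Let $\gamma^2=\hat s/4M^2$. In units of the scalar amplitude, the reduced helicity amplitudes of the vector are [21]:

- $1$ for each of the two transverse states;
- $1+2\gamma^2$ for the longitudinal state;
- $2\gamma$ for each of the four mixed states.

At equal mass, energy and scattering angle, therefore,

$$\frac{d\hat\sigma_X}{d\hat\sigma_\phi}=4\gamma^4+4\gamma^2+3+8\gamma^2\,\frac{1+\cos^2\theta}{\sin^2\theta}\ge19 . \tag{4.5}$$

The inequality is pointwise, so it survives integration over parton densities and any selection on the tracks. The stau cross section falls by a factor of about 19 between 0.52 and 0.9 TeV [22]. Assuming a constant efficiency, we estimate a limit of 0.9 TeV for $X$. The exclusion in Section 5.1 needs only 0.57 TeV.

These limits apply if the partner reaches the muon system, which requires $c\tau\gg20$ m. Appendix C gives

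$$c\tau\ge\frac{M/{\rm GeV}}{N'g^2}\times\begin{cases}0.30\ {\rm m},&\Delta\le1\ {\rm GeV},\\ 0.010\ {\rm m},&\Delta\le1.5\ {\rm GeV}.\end{cases} \tag{4.6}$$

Here $N'=2,1,3,2$ for the four rows of Table 1.

## 5 Results

### 5.1 Models 1c–4c: non-self-conjugate dark matter

Under the assumptions of Section 3, **Models 1c, 2c, 3c and 4c are excluded for all $M\ge100$ GeV, $g^2\le4\pi$ and $0.1\le\Delta/{\rm GeV}\le1.5$, whatever fraction of the DM they provide.** We divide the range of couplings at $g=0.1$.

*Couplings $g\ge0.1$.* Multiplying Eqs. (3.4) and (4.2), the mass cancels:

$$\xi\sigma_n\ge9.5\times10^{-44}\,{\rm cm^2}\;N^2g^4\left(\frac{\rm TeV}{M_{\max}(g)}\right)^2 . \tag{5.1}$$

A lighter particle is less abundant, but it scatters more strongly by the same factor. Since $M\le M_{\max}$, the signal exceeds the limit (4.3) by at least

$$R(g)=1900\,N^2g^4\left(\frac{\rm TeV}{M_{\max}(g)}\right)^3 . \tag{5.2}$$

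Its logarithmic derivative is

$$\frac{d\ln R}{d\ln g^2}=2-\frac{3\sqrt a\,g^2}{\sqrt a\,g^2+\sqrt c\,g'^2},$$

which decreases with $g$. Hence $R$ takes its minimum over any interval at an endpoint. Table 4 shows that $R>1$ at both $g=0.1$ and $g^2=4\pi$. This part of the argument holds up to $\Delta=m_\tau$.

| | 1c | 2c | 3c | 4c |
|---|---|---|---|---|
| $a$ | 0.125 | 0.056 | 0.402 | 1.205 |
| $b$ | 0.125 | 0.125 | 0.458 | 0.458 |
| $c$ | 0.222 | 2.72 | 0.98 | 1.52 |
| $M_{\max}$ at $g=0.1$ [TeV] | 0.22 | 0.72 | 0.45 | 0.57 |
| $M_{\max}$ at $g^2=4\pi$ [TeV] | 15 | 11 | 27 | 46 |
| $R$ at $g=0.1$ | 19 | 2.0 | 8.5 | 9.3 |
| $R$ at $g^2=4\pi$ | 89 | 1000 | 62 | 27 |

*Table 4: Quantities entering the exclusion, for $K=2$.*

*Couplings $g\le0.1$.* The mass is now at most $M_{\max}(0.1)$. This is 0.22 TeV for the scalar, 0.72 TeV for the fermion and 0.57 TeV for the vector. Each value lies well below the corresponding limit in Section 4.3.

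It remains to check the lifetime. For $M\ge200$ GeV, Eq. (4.6) gives $c\tau>65$ m, so most partners cross the detector. Lighter partners are excluded by the 8 TeV analysis of KPS at $g=0.1$, together with Eq. (4.5) for the vector. That analysis carries over because the width depends on the model only through $N'g^2/M$. This completes the exclusion.

The result does not depend on the precise allowance for higher orders. Since $R\propto K^{-3/2}$ and $M_{\max}\propto K^{1/2}$, it also holds for $K=3$. At $g^2=4\pi$, where loop corrections are largest, it holds up to $K\simeq18$.

### 5.2 Models 1a, 2 and 4: Majorana and real scalar dark matter

Here we require the observed abundance and take $\Delta\le1$ GeV. Equation (4.6) then gives $c\tau>200$ m on the thermal line up to the collider limits. Inserting those limits into Eq. (3.2) gives the smallest allowed couplings at leading order. We include Model 3 for comparison.

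| | 1a | 2 | 3 | 4 |
|---|---|---|---|---|
| $M_{\rm th}$ for $g\ll g'$ [TeV] | 0.22 | 0.60 | 0.43 | 0.47 |
| Collider limit [TeV] | 0.52 | 1.14 | 1.14 | ≈ 0.9 |
| Smallest allowed $g$ | 0.59 | 1.05 | 0.57 | ≈ 0.7 |

*Table 5: The self-conjugate models.*

In every model the limit is roughly twice the mass selected by gauge interactions alone, or more. Together with Section 5.1, this rules out gauge-driven co-annihilation with such a long-lived partner in all eight models.

For Model 2 the bound also restricts the range of validity. The fields $\Psi_L$ and $\tau_R$ enter the vertex like a Dirac fermion of unit charge coupled to a real scalar. The coupling therefore obeys the standard one-loop equation

$$16\pi^2\,\frac{dg}{d\ln\mu}=5g^3-6g'^2g .$$

With $g'^2\le0.26$ below the Planck scale, $g\ge1.05$ leads to a Landau pole below $10^{11}$ GeV. A long-lived thermal Model 2 cannot remain perturbative up to the Planck scale.

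### 5.3 Model 3: real vector dark matter

We now allow any splitting $\Delta\ge0$. We show that at threshold, for all $x\ge20$,

$$32\pi m^2\,\sigma_{\rm eff}v\le\frac{16}{9}\,\hat g^4+\frac23\,\hat g^2g'^2+2g'^4 . \tag{5.3}$$

The first term equals $32\pi m^2(\sigma v)_0$. Thus, for this model, Yukawa-driven co-annihilation never raises the effective cross section above the present one.

Inserting the amplitudes of Appendix A for general $r$ into Eq. (3.1) gives

$$32\pi m^2(3+4w)^2\sigma_{\rm eff}v\le\hat g^4\Big\{16+2w^2r^2\big[(4+r^2)^2+(2+r^2)^2\big]\Big\}+\hat g^2g'^2\Big\{\frac{22w(1+r^2)}{r}-24w^2\Big\}+98\,w^2g'^4 . \tag{5.4}$$

We bound the three terms in turn.

*First term.* The brace is at most $16+68w^2r^6$. This is no larger than $\frac{16}9(3+4w)^2$ provided that

$$w\left(68r^6-\frac{256}9\right)\le\frac{128}3 .$$

At $r=1$ the two sides are 39.6 and 42.7. The logarithmic derivative of the left side with respect to $r$ is at most $1.5-x+10.4<0$. The inequality therefore holds for all $r\ge1$.

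*Second term.* For $r\le1.15$ the brace is at most $44.5w-24w^2$. Subtracting this from $\frac23(3+4w)^2$ leaves

$$\tfrac{104}3w^2-28.5\,w+6,$$

which is positive because its discriminant is negative. For $r>1.15$ the function $w(1+r^2)/r$ is decreasing, so the brace is below 2.8. This is less than $\frac23(3+4w)^2\ge6$.

*Third term.* Since $w\le1$, we have $98w^2\le2(3+4w)^2$.

This proves Eq. (5.3).

The right side of Eq. (5.3) does not depend on temperature. To avoid overclosure it must be at least $32\pi m^2\sigma_{\rm th}$. Define $y=(\sigma v)_0/\sigma_{\rm th}$ and $z=m_0/m$, where $m_0=0.43$ TeV solves $2g'^4=32\pi m_0^2\sigma_{\rm th}$. The condition becomes

$$y+\frac{z\sqrt y}{2\sqrt2}+z^2\ge1 .$$

Solving for $y$ gives, for $m>m_0$,

$$\boxed{\ \frac{(\sigma v)_0}{\sigma_{\rm th}}\ \ge\ \left(\sqrt{1-\frac{31z^2}{32}}-\frac{z}{\sqrt{32}}\right)^{2}\ } \tag{5.5}$$

| $m$ [TeV] | 0.7 | 1.0 | 1.14 | 1.4 | 2 | 5 |
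|---|---|---|---|---|---|---|
| Lower bound on $(\sigma v)_0/\sigma_{\rm th}$ | 0.47 | 0.69 | 0.74 | 0.81 | 0.88 | 0.96 |

*Table 6: The bound (5.5). Velocity and Sommerfeld corrections, expected to be 10–20%, are not included.*

Suppose that $V$ is all of the DM. For $\Delta\le1$ GeV, every point is either excluded by CMS or has $(\sigma v)_0\gtrsim1.5\times10^{-26}\,{\rm cm^3/s}$. In the region above 1.4 TeV left open by KPS, the rate is at least $1.7\times10^{-26}\,{\rm cm^3/s}$. No choice of coupling or splitting avoids this, including $\Delta>m_\tau$, where track searches lose their sensitivity.

A Galactic Centre limit below Eq. (5.5) therefore excludes Model 3 at that mass for all $g$ and $\Delta$. For an Einasto profile the bound is comparable to the present H.E.S.S. sensitivity, and it is within the projected reach of CTAO at masses beyond the LHC. We do not quote an excluded mass interval, because the margin over H.E.S.S. is small and a kiloparsec-sized core would weaken that limit by about two orders of magnitude [19].

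## 6 Conclusions

We have extended the simplified models with a long-lived co-annihilation partner to all eight singlet models of spin at most one. Four are excluded by existing data at every perturbative coupling. The reason is that the charge radius scales as $g^2/(Mm_\tau)$, so the recoil signal and the annihilation rate carry the same dependence on the mass. Direct detection then removes all couplings above 0.1, and track searches remove the rest. Within this family, the discovery of a collider-stable partner would imply that the DM is its own antiparticle.

For real vector DM, the large-mass region that colliders cannot reach must annihilate today at nearly the thermal rate. This turns it into a definite target for gamma-ray telescopes.

Our results do not close the Majorana and real scalar models at large coupling. They also do not cover SU(2)$_L$-doublet partners, sizeable Higgs-portal couplings, or freeze-out without chemical equilibrium.

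## A Threshold amplitudes

We neglect $m_\tau$ and electroweak breaking. Both incoming particles are at rest, and the outgoing $\tau^-$ moves along the unit vector $\mathbf n$. Its spinor is $\sqrt{2E}\,\zeta$, with $\hat n\zeta=\zeta$ and $\hat a\equiv\boldsymbol\sigma\cdot\mathbf a$. Both chiral components of a heavy fermion equal $\sqrt{\rm mass}\;\psi$. The current $J^\mu=\bar u\gamma^\mu P_Rv$ of a τ pair satisfies $J^0=\mathbf n\cdot\mathbf J=0$ and $|\mathbf J|^2=2s$.

We keep $r$ general for Model 3 and set $r=1$ otherwise. The longitudinal part of a vector propagator acts as a scalar exchange with coupling $gr$.

**Fermion and antifermion.** At rest the axial current of the heavy pair has no spatial part. After a Fierz rearrangement the amplitude for $\tau_R\bar\tau_R$ is

$$\left[\frac{g'^2}{s}-\frac{\kappa g^2}{4(m^2+M^2)}\right]\bar v\gamma^\mu u\,J_\mu ,$$

with $\kappa=1$ for scalar exchange and $\kappa=2+r^2$ for vector exchange. The spin sum of $|\bar v\gamma^\mu uJ_\mu|^2$ is $64M^4$, so

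$$T=(2g'^2-\kappa r^2\hat g^2)^2 .$$

For Dirac DM the $g'$ term is absent. For Majorana DM the vector current vanishes.

Each other Weyl fermion contributes $4Y^2g'^4$, and their hypercharges give $\sum Y^2=9$. The Higgs doublet adds $g'^4$, and the $BB$ final state adds the standard QED value $8g'^4$. The total is $45g'^4$.

**Two bosons to $\tau^+\tau^-$.** The exchanged momentum is spatial and parallel to $\mathbf n$. For scalars the amplitude is proportional to $\mathbf n\cdot\mathbf J=0$. For vectors, the antisymmetric product of three spatial gamma matrices multiplies $J^0=0$, and a single diagram gives

$$\frac{g^2m}{m^2+M^2}\big[(\boldsymbol\epsilon_1\cdot\mathbf n)(\boldsymbol\epsilon_2\cdot\mathbf J)+(\boldsymbol\epsilon_2\cdot\mathbf n)(\boldsymbol\epsilon_1\cdot\mathbf J)\big].$$

Summing over polarisations gives $T=4\hat g^4$. For a real vector the crossed diagram is equal, so $T=16\hat g^4$. Annihilation of bosonic partners through an $s$-channel $B$ vanishes at threshold.

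**Like-sign partners.** Let $P$ exchange the two spins, so that $\sigma^\mu\otimes\sigma_\mu=2(1-P)$. For $\Psi\Psi$, scalar exchange gives the spin operator $1$, and vector exchange gives $2(1-P)+r^2$. Antisymmetrisation multiplies each by $1-P$. The amplitude is

$$\kappa' r^2\hat g^2\,\zeta_1^\dagger\zeta_2^\dagger(1-P)\psi_1\psi_2 ,$$

with $\kappa'=1$ or $4+r^2$. The spinors $\zeta_1$ and $\zeta_2$ are orthogonal, so the spin sum is 2. Including the factor 1/2 gives $T=\kappa'^2r^4\hat g^4$.

For $\phi\phi$, the two diagrams with a Majorana mass insertion add to an amplitude of modulus $2g^2$, so $T=2g^4$. For $XX$ this amplitude is multiplied by $\epsilon_1\cdot\epsilon_2$, so $T=6g^4$.

**DM and partner to $\tau B$.** Let $e$ be the conjugated polarisation of $B$ and $k$ its momentum. By Eq. (2.1), emission from $X$ replaces its polarisation $\epsilon$ by $(2p\cdot e+F)\epsilon$, where

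$$F\epsilon=2(k\cdot\epsilon)\,e-2(e\cdot\epsilon)\,k .$$

At rest $p\cdot e=0$. Adding emission from the τ and from the partner, the amplitudes are $gg'\zeta^\dagger O\psi$ up to a sign, with

$$O_\phi=O_S=\frac{\hat e}{\sqrt2},\qquad O_X=\frac{\hat e\hat\epsilon+2(\mathbf n\cdot\boldsymbol\epsilon)\hat e-4\,\mathbf e\cdot\boldsymbol\epsilon}{\sqrt2},$$

$$O_V=\sqrt{M(m+M)}\left[\frac{\hat e\hat\epsilon}{m+M}+\frac{\hat\epsilon(1-\hat n)\hat e}{2M}\right].$$

Take $\mathbf n$ along the $z$ axis, so that $\hat e=\sqrt2\,\sigma_\pm$. The two helicities contribute as follows, in units of $g^2g'^2$:

- $1+0$ for $\phi$ and $S$;
- $3+8$ for $X$;
- $6r/(1+r)+4(1+r)/r$ for $V$.

The last expression is convex in $r/(1+r)\in[1/2,1]$ and takes the values 11 and 10 at the endpoints. Hence $T_{V\Psi}\le11g^2g'^2$, with equality at $r=1$.

**Bosonic partners to $BB$.** For scalars only the contact term $2g'^2\,\mathbf e_1\cdot\mathbf e_2$ survives, giving $T=4g'^4$. For vectors we add $\epsilon'\cdot(F_2F_1+F_1F_2)\epsilon/(-2M^2)$ to the contact term. In units of $g'^2$ the result is

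$$4\big[(\mathbf e_1\cdot\boldsymbol\epsilon)(\mathbf e_2\cdot\boldsymbol\epsilon')+(\mathbf e_2\cdot\boldsymbol\epsilon)(\mathbf e_1\cdot\boldsymbol\epsilon')\big]+(\mathbf e_1\cdot\mathbf e_2)\big[4(\mathbf n\cdot\boldsymbol\epsilon)(\mathbf n\cdot\boldsymbol\epsilon')-2\,\boldsymbol\epsilon\cdot\boldsymbol\epsilon'\big].$$

The two parallel linear polarisations contribute 44 each, and the two perpendicular ones 32 each. Hence $T=\frac12\cdot152\,g'^4=76g'^4$.

## B The charge radius

For momenta much smaller than $M$, the DM and its partner are static. Every vertex in Table 1 reduces to

$$H=\lambda\,C^a_{b\alpha}\,\eta_a^\dagger\,\chi_b\,\tau_{R\alpha}(0)+{\rm h.c.},\qquad \lambda=\frac{g}{2\sqrt M}.$$

The boson normalisation supplies $1/\sqrt{2M}$ and the chiral projection supplies $1/\sqrt2$. The matrix $C$ is the identity for a scalar boson and $\sigma^i$ for a vector, so $\sum|C|^2=2$ or $6$. Dividing this sum by the spin multiplicity of the DM gives $N$. Dividing it by that of the partner gives $N'$.

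Let $U(\mathbf x)$ be the potential energy of a unit positive charge, and $H_D$ the Dirac Hamiltonian of the $\tau^+$ in that potential. Second-order perturbation theory gives the spin-averaged energy shift

$$\delta m=-N\lambda^2\int_0^\infty\frac{\rho(E)\,dE}{E+\Delta-U(0)}=N\lambda^2\int\frac{d\omega}{2\pi}\,\frac{\mathcal G(i\omega)}{i\omega+\Delta-U(0)} .$$

Here $\mathcal G(z)=\frac14{\rm tr}\langle0|(z-H_D)^{-1}|0\rangle$, and $\rho$ is the corresponding local density of states. The $\gamma_5$ part of the chiral projector does not contribute to the trace. A constant $U$ drops out, as neutrality requires.

Take $U=U_qe^{i\mathbf q\cdot\mathbf x}$. Write $E_\omega^2=\omega^2+m_\tau^2$, $D=\mathbf p^2+E_\omega^2$ and $D'=(\mathbf p+\mathbf q)^2+E_\omega^2$. To first order in $U$,

$$\delta\mathcal G=U_q\int\frac{d^3p}{(2\pi)^3}\,\frac{\tfrac12(D+D')-2\omega^2-\tfrac12q^2}{DD'} .$$

The first term is independent of $q$. For the others we use

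$$\int\frac{d^3p}{(2\pi)^3}\frac1{DD'}=\frac{\arctan(q/2E_\omega)}{4\pi q}=\frac1{8\pi E_\omega}\left(1-\frac{q^2}{12E_\omega^2}+\dots\right).$$

The $q^2$ term of $\delta\mathcal G$ is therefore

$$-U_q\,q^2\,\frac{2\omega^2+3m_\tau^2}{48\pi E_\omega^3}.$$

It is even in $\omega$, so $1/(i\omega+\Delta)$ may be replaced by $\Delta/(\omega^2+\Delta^2)$. Comparing with $\delta m=-q^2\langle r^2\rangle U_q/6$ gives Eq. (4.1).

The integral converges at $\omega\sim m_\tau$. Loop momenta of order $M$, including the logarithmic cutoff dependence of the vector models, contribute only at order $g^2/(16\pi^2M^2)$.

As a check, take $m_\tau\ll\Delta\ll M$. Equation (4.1) becomes

$$\langle r^2\rangle\simeq\frac{Ng^2}{16\pi^2M\Delta}\ln\frac{\Delta}{m_\tau}.$$

This is the logarithm obtained by integrating out the partner and closing the τ loop with the QED vacuum polarisation.

## C The lifetime

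Decays through a virtual τ were computed in [23]. We need only a simple upper bound on the width.

The Hamiltonian of Appendix B gives the width $N'g^2\Delta\sqrt{\Delta^2-s}/(8\pi M)$ for decay to a lepton of mass $\sqrt s$. Let $\sqrt s\,\gamma_\tau(s)$ be the weak decay width of a τ of that mass. One mass insertion is needed to turn $\tau_R$ into $\tau_L$, so

$$\Gamma_\eta=\frac{N'g^2\Delta}{8\pi^2M}\int_0^{\Delta^2}ds\,\frac{m_\tau^2\,\gamma_\tau(s)\sqrt{\Delta^2-s}}{(m_\tau^2-s)^2}.$$

Consider a final state of squared mass $ts$ recoiling against the neutrino. It contributes to $\gamma_\tau(s)/s$ a positive multiple of $(1-t)^2$ for spin 0, or of $(1-t)^2(1+2t)$ for spin 1. At fixed final-state mass, both factors increase with $s$. Hence $\gamma_\tau(s)\le s\,\Gamma_\tau/m_\tau^3$.

Performing the integral, with $\delta=\Delta/m_\tau$, gives

$$\Gamma_\eta\le\frac{N'g^2\Delta\,\Gamma_\tau}{8\pi^2M}\left[\frac{3-2\delta^2}{\sqrt{1-\delta^2}}\arcsin\delta-3\delta\right].$$

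The bracket increases with $\delta$. It equals 0.023 at $\Delta=1$ GeV and 0.42 at $\Delta=1.5$ GeV. With $\Gamma_\tau=2.27\times10^{-12}$ GeV this gives Eq. (4.6).
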